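\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ff}{\mathfrak f}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\XX}{\mathcal X}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}

\title{An exponential Szpiro inequality with exponent $g-\frac12$\\ for hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a hyperelliptic curve of genus $g\geq2$ over a number field $K$, with conductor $N_C$. We prove that the logarithm of its minimal discriminant and the Faltings height of its Jacobian are $O(N_C^{g-1/2+\epsilon})$, with an effective constant. The exponent is independent of $K$, and nothing is assumed about the Weierstrass points or the reduction of $C$. In particular, all curves of genus two satisfy an exponential Szpiro inequality with exponent $3/2+\epsilon$. These results follow from a height bound for finite Galois stable subsets of the projective line, in which the discriminant of a splitting field is replaced by the Artin conductor of a single representation. The proofs use Arakelov class groups and an interpolation determinant.
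\end{abstract}

\section{Introduction}

Let $K$ be a number field. Szpiro's conjecture asserts that the minimal discriminant of an elliptic curve over $K$ is bounded by a fixed power of its conductor. Von K\"anel \cite{vK} extended the conjecture to higher genus and proved exponential versions of it. For a hyperelliptic curve $C$ over $K$ of genus $g$ with a $K$-rational Weierstrass point he obtained
\begin{equation}\label{eq:exp}
\log\Delta_C\leq cN_C^{\kappa},\qquad \kappa=(8gd)^4\log(3h_K),
\end{equation}
where $d$ is the degree and $h_K$ the class number of $K$. For general $C$ his bound for $\log\Delta_C$ is $\exp(c(\log N_C)^6)$.

We prove (\ref{eq:exp}) for every hyperelliptic curve of genus $g\geq2$ with
$$\kappa=g-\tfrac12+\epsilon,$$
together with the same estimate for the Faltings height; see Theorem \ref{thm1}. This falls short of the conjecture in two ways. Our bounds are still exponential in general, and our method does not reach arbitrary curves of genus at least three.

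The exponent in (\ref{eq:exp}) is large because one solves $S$-unit equations in a field generated by several branch points. The theory of logarithmic forms then introduces three factors: the regulator of that field, a factor of the shape $s^s$ where $s$ is the rank of the $S$-unit group, and the norm of a prime of that field. Each can be a high power of $N_C$. Theorem \ref{thm2} reduces all three. The regulator is replaced by the square root of the Artin conductor of the representation spanned by the cross ratios. The factor $s^s$ is replaced by $N_C^\epsilon$. The norm of the prime disappears if the prime ramifies in the field of cross ratios, and otherwise it is replaced by the norm of the place of $K$ below it. For the last step we treat the Frobenius conjugates of a unit simultaneously.

Several ingredients come from earlier work. Approximating a multiplicative group through a box principle and one auxiliary number goes back to Bombieri \cite{Bo} and Bombieri--Cohen \cite{BC}. Rounding real multiples of an exponent vector, and forming one modulus out of many primes, are taken from Pasten's paper \cite{Pa3}, which builds on work of Zhang \cite{Zh}. Our determinant is of the kind introduced by Laurent \cite{La}, and we estimate it by the column operation of \cite[Lemma 3.1]{Pa3}. The use of fields attached to pairs of roots is due to Gy\H ory \cite{Gy}. That elements of norm one in a quadratic field have few residue classes was exploited by Stewart \cite{Ste}.

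The paper is organized as follows. Section \ref{sec:conj} recalls the conjectures and the known bounds, and Section \ref{sec:res} states our results. Sections \ref{sec:disc} and \ref{sec:cond} compare the invariants of a curve with those of its branch locus. Section \ref{sec:class} contains the box principle in the Arakelov class group, and Section \ref{sec:unit} the height bound for cross ratios. The results on curves are deduced in Section \ref{sec:proofs}.

Curves are smooth, projective and geometrically connected. We write $N_v$ for the norm of a finite place $v$, $h$ for the absolute logarithmic Weil height and $h_F$ for the stable Faltings height. We fix $0<\epsilon<1$. Implied constants are effective. Unless we say otherwise, they depend only on $K$, on $\epsilon$, and on the genus $g$ or the number $n$ of branch points.

\section{Discriminant conjectures}\label{sec:conj}

We use the definitions of \cite[Section 2]{vK}. Let $X$ be a curve over $K$ of genus $g\geq2$ with Jacobian $J$. Its conductor is $N_X=\prod N_v^{f_v+a_v}$. Here $f_v$ is the conductor exponent of $J$, and $a_v$ is $1$ if $X$ has bad and $J$ has good reduction at $v$, and $0$ otherwise. Thus $N_X$ is divisible by the product $M_X$ of the norms of the bad places of $X$. The discriminant of $X$ is $D_X=\prod N_v^{\delta_v}$, where $\delta_v$ is the exponent of Deligne's discriminant of the minimal regular model. By Saito \cite{Sa}, $-\delta_v$ is the Artin conductor of that model.

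A hyperelliptic curve $C$ over $K$ is a curve with a morphism $C\to\PP^1_K$ of degree two. Its minimal discriminant is $\Delta_C=\prod N_v^{n_v}$, where $n_v$ is the least valuation of the discriminant of a Weierstrass model over the local ring at $v$. The model $y^2=f(x)$ with $\deg f=2g+2$ has discriminant $2^{4g}\operatorname{disc}(f)$, and $n_v=0$ exactly at the good places. Conjectures $(\Delta)$, $(D)$ and $(H)$ of \cite{vK} predict respectively that
$$\log\Delta_C\ll\log(2N_C),\qquad \log D_X\ll\log(2N_X),\qquad h_F(J)\ll\log(2N_J),$$
where $N_J=\prod N_v^{f_v}$. We shall also refer to the weak conjecture $(abc)^*$ of \cite{vK}. It implies that if $\xi$ and $1-\xi$ are $S$-units in a number field $L$ of bounded degree, then $h(\xi)\ll\log(2D_L\prod_{w\in S}N_w)$, where $D_L$ is the absolute value of the discriminant of $L$.

Most of the later progress concerns elliptic curves over $\QQ$. Murty--Pasten \cite{MP} used modularity to prove $\log\Delta_E\ll N_E\log N_E$, and Pasten \cite{Pa2} sharpened this, obtaining $\log\Delta_E\ll N_E$ for semi-stable curves. For integral $j$-invariant he bounded the height by $N_E^{1/2}(\log N_E)^4$, see \cite{Pa1}. Zhang \cite{Zh} proposed a subexponential bound for $abc$ triples over $\QQ$, which Pasten \cite{Pa3} improved to $\log\log c\ll\log R/\log\log R$, with $R$ the radical. In higher genus, Evertse--Gy\H ory \cite[Chapter 18]{EG} improved the effective Shafarevich theorem behind (\ref{eq:exp}). We know of no earlier form of (\ref{eq:exp}) whose exponent is linear in $g$.

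An effective form of the $abc$ conjecture in bounded degree has been announced in a preprint of OpenAI; see the discussion in \cite{An}. We have not checked it and do not use it. If it is correct, then Theorem \ref{thm3} gives Conjecture $(\Delta)$ for $g\geq2$, which is much stronger than the unconditional discriminant bound proved here.

\section{Statement of the results}\label{sec:res}

\begin{theorem}\label{thm1}
Let $C$ be a hyperelliptic curve over $K$ of genus $g\geq2$, with Jacobian $J$. Then
$$\max\bigl(\log\Delta_C,\,h_F(J)\bigr)\ll N_C^{\,g-1/2+\epsilon}.$$
\end{theorem}

For the discriminant $D_X$ we obtain the following.

\begin{corollary}\label{cor1}
Let $X$ be a curve over $K$ of genus $g\geq2$.
\begin{itemize}
\item[(i)] If $g=2$, then $\log D_X\ll N_X^{3/2+\epsilon}$.
\item[(ii)] If $X$ is hyperelliptic and has semi-stable reduction at the places above $2$, then $\log D_X\ll N_X^{g-1/2+\epsilon}$.
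\end{itemize}
\end{corollary}

Theorem \ref{thm1} comes from a more precise statement about finite subsets of the line. Let $Z=\{e_1,\dots,e_n\}\subset\PP^1(\bar K)$ be a Galois stable set of $n\geq4$ points. Put $L=K(Z)$, and view $G=\operatorname{Gal}(L/K)$ as a subgroup of the symmetric group $\mathfrak S_n$. Choose vectors in $L^2$ representing the $e_i$, and let $(ij)$ be the determinant of the $i$-th and the $j$-th. The cross ratios of $Z$ are the numbers
$$[i,j;k,l]=\frac{(ik)(jl)}{(il)(jk)}=1-[i,k;j,l]$$
with $i,j,k,l$ distinct. Let $h(Z)$ be the largest of their heights, and let $L_0\subseteq L$ be the Galois extension of $K$ that they generate.

Let $\Omega_1=\{1,\dots,n\}$ and let $\Omega_2$ be the set of its two-element subsets. The map $(c_i)\mapsto(c_i+c_j)$ embeds $\QQ^{\Omega_1}$ in $\QQ^{\Omega_2}$. The quotient is a representation $\rho$ of $\mathfrak S_n$ of dimension $n(n-3)/2$. We denote by $\ff(Z)$ the norm from $K$ to $\QQ$ of the Artin conductor of $\rho|_G$.

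A finite set $S$ of finite places of $K$ is \emph{admissible} for $Z$ if it contains the places above $2$ and the places ramified in $L$, and if all cross ratios of $Z$ are units outside $S$. We put $N_S=\prod_{v\in S}N_v$.

\begin{theorem}\label{thm2}
Let $S$ be admissible for $Z$. Let $P$ be the largest norm of a place in $S$ which is unramified in $L_0$, or $P=1$ if there is no such place. Then
$$h(Z)\ll P\,\ff(Z)^{1/2}N_S^{\epsilon}.$$
\end{theorem}

As in \cite{vK}, we call $X$ a cyclic cover of prime degree if it has a morphism to $\PP^1_K$ of prime degree which is geometrically cyclic. For semi-stable curves of this kind, \cite[Theorem 3.2]{vK} bounds $\log D_X$ with the exponent $96dg^4$.

\begin{corollary}\label{cor2}
Let $X$ be a cyclic cover of prime degree over $K$, of genus $g\geq2$ and with Jacobian $J$. Then $h_F(J)\ll M_X^{g^2+(g+1)/2+\epsilon}$. If $X$ is semi-stable, then $\log D_X$ satisfies the same bound.
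\end{corollary}

Our last result is an easy by-product. For $K=\QQ$ and curves with a rational Weierstrass point, its first assertion is \cite[Theorem 3.5 (i)]{vK}.

\begin{theorem}\label{thm3}
Conjecture $(abc)^*$ implies $(\Delta)$ for all hyperelliptic curves over $K$ of genus $g\geq2$, and it implies $(D)$ for all curves over $K$ of genus two.
\end{theorem}

\section{Heights and discriminants}\label{sec:disc}

We shall use the following known results on a curve $X$ over $K$ of genus $g\geq2$, with Jacobian $J$.

\begin{itemize}
\item[(K1)] Let $X\to\PP^1_K$ be a cyclic cover of prime degree $q$ with branch locus $Z$. Then $h_F(J)\ll1+h(Z)$, where we put $h(Z)=0$ if $|Z|=3$. If $|Z|\geq4$, then the bad places of $X$ together with the places above $2q$ form an admissible set. See de Jong--R\'emond \cite{JR} and the proofs of Proposition 4.1 (i) and Theorem 3.2 in \cite{vK}.
\item[(K2)] If $X$ is semi-stable, then $\log D_X\leq12[K:\QQ](h_F(J)+c(g))$, see \cite[Proposition 5.1 (iv)]{vK}. The constant $c(g)$ is effective by the lower bound of Wilms \cite{Wi} for Faltings' delta invariant.
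\item[(K3)] If $X$ is hyperelliptic and $v\nmid2$, then $\delta_v\leq n_v$ by Obus--Srinivasan \cite{OS}. If $g=2$, then this holds at all $v$ by results of Liu \cite{Li} and Saito; see \cite[Proposition 5.1 (iii)]{vK}.
\end{itemize}

\begin{proposition}\label{prop:disc}
If $C$ is a hyperelliptic curve over $K$ of genus $g\geq2$ with branch locus $Z$, then $\log\Delta_C\ll h(Z)+\log M_C$.
\end{proposition}

\begin{proof}
Put $n=2g+2$ and choose the coordinate $x$ so that $\infty\notin Z$. Let $v$ be a bad place and extend its normalized valuation to $L$. Let $\mu_v\geq0$ be the largest valuation of a cross ratio. It is independent of the extension, since $G$ permutes the cross ratios. Hence $\sum\mu_v\log N_v\leq[K:\QQ]n^4h(Z)$, and it suffices to show that $n_v\ll1+\mu_v$.

Among the closed $v$-adic discs containing more than $n/2$ points of $Z$ there is a unique smallest one. Let $Z_0$ be its intersection with $Z$. Its radius is the absolute value of $a_0=e-e'$ for some $e\neq e'$ in $Z_0$. In the coordinate $x_0=(x-e)/a_0$, no residue class of $\PP^1$ contains more than $n/2$ points of $Z$. Represent the $e_i$ by primitive vectors in this coordinate. If $e_i$ and $e_j$ lie in different classes, then $(ij)$ is a unit. If they lie in the same class, choose $e_k\neq e_l$ outside it. Then $(ik)$ and $(jl)$ are units, and so
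\begin{equation}\label{eq:ij}
v\bigl((ij)\bigr)\leq v\Bigl(\frac{(ij)(kl)}{(ik)(jl)}\Bigr)\leq\mu_v .
\end{equation}

The set $Z_0$ is stable under the decomposition group. Its mean therefore lies in $K_v$, and by approximating it we find $c\in K$ with $v(c-e)\geq v(a_0)-v(n!)$. Choose $a\in K^\times$ with $|v(a)-v(a_0)|\leq1$. The coordinate $x_1=(x-c)/a$ is defined over $K$. The matrix passing from $x_0$ to $x_1$, as well as its inverse, has entries of valuation at least $-O(1)$. Hence, for primitive vectors in the coordinate $x_1$, we get $v((ij))\leq\mu_v+O(1)$ from (\ref{eq:ij}).

Write $C$ as $y^2=f(x_1)$, and scale $y$ so that the content of $f$ has valuation $0$ or $1$. By Gauss's lemma,
$$v(\operatorname{disc}f)\leq2n-2+2\sum_{i<j}v\bigl((ij)\bigr)\ll1+\mu_v .$$
Since $n_v\leq4g\,v(2)+v(\operatorname{disc}f)$, the proposition follows.
\end{proof}

\section{Conductors}\label{sec:cond}

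In this section $n=2g+2\geq6$. Let $V$ be the $\mathbb F_2$-vector space of subsets of $\Omega_1$ of even cardinality, modulo complementation. For $\sigma\in\mathfrak S_n$ we denote by $a(\sigma)$ and $b(\sigma)$ the ranks of $\sigma-1$ on $\rho$ and on $V$ respectively.

\begin{lemma}\label{lem:perm}
Every $\sigma\in\mathfrak S_n$ satisfies $a(\sigma)\leq(n-3)b(\sigma)$. If $\sigma$ moves at least four points, then $a(\sigma)+2\leq(n-3)b(\sigma)$.
\end{lemma}

\begin{proof}
Let $c$ be the number of cycles of $\sigma$, including the fixed points. The dimension of the $\sigma$-invariants of $\rho$ is the number of orbits of $\sigma$ on $\Omega_2$ minus $c$. Thus $a=n-3$ for a transposition, and $a=2(n-3)-2$ for a product of two disjoint transpositions. Moreover $a(\sigma\tau)\leq a(\sigma)+a(\tau)$. Now $\sigma$ is a product of $n-c$ transpositions, and the last two can be taken disjoint if $\sigma$ moves at least four points. Hence $a(\sigma)\leq(n-3)(n-c)$, and in the latter case we may subtract $2$ on the right.

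An invariant of $V$ is represented by an even subset which $\sigma$ either preserves or maps to its complement. The second possibility requires that all cycles have even length and that $4\mid n$. If $\sigma$ has a cycle of odd length, then the invariants have dimension $c-2$. So $b(\sigma)=n-c$ and we are done.

Suppose that all cycles have even length. Write $n=2m$ and $c=m-j$ with $j\geq0$. We have $b(\sigma)\geq n-c-2$, and $b(\sigma)\geq n-c-1$ if $m$ is odd. The pairs contained in a single cycle form $m$ orbits in total, and the pairs meeting two given cycles form at least two orbits. Therefore $a(\sigma)\leq m(2m-3)-m-c(c-2)$, which gives
$$(n-3)(n-c-2)-a(\sigma)-2\geq(m-1)(m-4)+j(j-1).$$
The right hand side is non-negative if $m\geq4$. If $m=3$ it is at least $-2$, and the better bound for $b(\sigma)$ gains $n-3=3$.
\end{proof}

\begin{proposition}\label{prop:cond}
Let $C$ be a hyperelliptic curve over $K$ of genus $g\geq2$ with branch locus $Z$. Let $S$ consist of the bad places of $C$ and the places above $2$, and let $P$ be as in Theorem \ref{thm2}. Then $P^2\ff(Z)\ll N_C^{2g-1}$.
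\end{proposition}

\begin{proof}
The places of residue characteristic at most $n$ contribute a bounded factor, since $[L:K]\leq n!$. Let $v$ be any other place in $S$. It is a bad place, so that $f_v+a_v\geq1$. Its inertia group in $G$ is tame, and we let $\sigma$ be a generator. The exponent of the Artin conductor of $\rho$ at $v$ is $a(\sigma)$.

The Galois module $J[2]$ is isomorphic to $V$. The inertia invariants of the $2$-adic Tate module form a saturated submodule, whose rank is therefore at most $\dim V^\sigma$. Hence $f_v\geq b(\sigma)$, and Lemma \ref{lem:perm} gives $a(\sigma)\leq(2g-1)f_v$.

It remains to show that $a(\sigma)+2\leq(2g-1)(f_v+a_v)$ if $v$ is unramified in $L_0$. This is clear if $\sigma=1$, because $2g-1\geq3$. Otherwise $\sigma$ is a non-trivial permutation of $Z$ preserving all cross ratios. It is thus induced by an automorphism of $\PP^1_L$ and has at most two fixed points. So it moves at least four points, and the second assertion of Lemma \ref{lem:perm} applies.
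\end{proof}

\section{Arakelov class groups}\label{sec:class}

In this section and the next we fix $Z$ and an admissible set $S$. We write $N=N_S\geq2$ and $\ff=\ff(Z)$. We recall that $A^{|S|}\ll_AN^\epsilon$ for any constant $A\geq1$.

For a place $w$ of $L$, let $|\cdot|_w$ extend the usual absolute value of $\QQ$ and put $m_w=[L_w:\QQ_w]/[L:\QQ]$. A \emph{divisor} is a finitely supported real function $D$ on the places of $L$. We put
$$\deg D=\sum m_wD(w),\qquad\|D\|=\sum m_w|D(w)|,\qquad(\dv x)(w)=-\log|x|_w .$$
Thus $\deg\dv x=0$ and $\|\dv x\|=2h(x)$ for $x\in L^\times$.

For $i=1,2$ let $F_i$ be the algebra of $G$-equivariant maps $\Omega_i\to L$. It is the product, over representatives $\omega$ of the orbits, of the fixed fields $F_\omega$ of their stabilizers. Let $\mathcal A_i$ be the group of $G$-equivariant families $(D_\omega)_{\omega\in\Omega_i}$ of divisors of degree zero such that $D_\omega(w)\in\log|F_\omega^\times|_w$ for all finite $w$. The norm of a family of divisors is the largest norm of its members. An element of $\mathcal A_i$ of norm less than
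$$r_0=(\log2)/n!$$
vanishes at all finite places.

The group $\Pic_i=\mathcal A_i/\dv F_i^\times$ is the product of the Arakelov class groups of degree zero of the factors of $F_i$. Let $\mathcal V_i$ be the product of the class numbers and regulators of these factors. The components of $\Pic_i$ are indexed by the ideal classes. Each is a real torus whose volume is comparable to the product of the regulators, and the non-zero vectors of the unit lattice have norm $\gg1$. Therefore, for $0<r<r_0$, the group $\Pic_i$ can be covered by $\ll_r\mathcal V_i$ sets of diameter at most $r$. It also contains $\gg\mathcal V_i$ points at mutual distance at least $r_0$.

\begin{lemma}\label{lem:vol}
We have $\mathcal V_2/\mathcal V_1\ll\ff^{1/2}N^\epsilon$.
\end{lemma}

\begin{proof}
Let $\kappa_F$ be the residue at $1$ of the zeta function of a number field $F$, and let $\kappa_i$ be the product of the $\kappa_F$ over the factors of $F_i$. The class number formula and the conductor-discriminant formula give $\mathcal V_2/\mathcal V_1\ll\ff^{1/2}\kappa_2/\kappa_1$.

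Let $\Lambda$ be the normal closure of $L$ over $\QQ$. We may assume $\Lambda\neq\QQ$. Its degree is bounded and $\log D_\Lambda\ll\log N$. We use three results of Stark \cite[Lemmas 3 and 4, Theorem 3]{St}. First, $\zeta_\Lambda$ has at most one zero $\beta$ in $[1-(4\log D_\Lambda)^{-1},1)$, and this zero is simple. Secondly, if $\beta$ exists, then there is a quadratic field $M$ such that a subfield $F$ of $\Lambda$ has $\zeta_F(\beta)=0$ exactly when $M\subseteq F$. Thirdly, for $F\neq\QQ$ one has $\kappa_F\gg\min(1/\log D_F,1-\beta_F)$, where $\beta_F$ is the largest real zero of $\zeta_F$.

Put $t_F=1-\beta$ if $\beta$ exists and $M\subseteq F$, and $t_F=1$ otherwise. Since $\zeta_\Lambda/\zeta_F$ is entire, we obtain $\kappa_F\gg t_F/\log N$. The convexity bound for $(s-1)\zeta_F(s)$ and for its derivative on $[\beta,1]$ gives $\kappa_F\ll t_FN^\epsilon$.

The number of factors of $F_i$ containing $M$ is the multiplicity of the character of $M$ in the representation of $\operatorname{Gal}(\Lambda/\QQ)$ induced from $\QQ^{\Omega_i}$. As $\QQ^{\Omega_1}$ embeds in $\QQ^{\Omega_2}$, this number is at least as large for $F_2$ as for $F_1$. Hence $\kappa_2/\kappa_1\ll N^\epsilon$, after renaming $\epsilon$.
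\end{proof}

Let $\XX\subset\ZZ^{\Omega_2}$ be the set of vectors $\{i,k\}+\{j,l\}-\{i,l\}-\{j,k\}$ with $i,j,k,l$ distinct. It is stable under $G$ and under change of sign. For $a\in\ZZ^{\Omega_2}$, $\gamma\in F_2^\times$ and a family $D$ of divisors indexed by $\Omega_2$, we write
$$\gamma^a=\prod\gamma_{ij}^{a_{ij}}\in L^\times,\qquad a\cdot D=\sum a_{ij}D_{ij},\qquad|D|=\max_{a\in\XX}\|a\cdot D\|\leq4\|D\| .$$
We have $\sigma(\gamma^a)=\gamma^{\sigma a}$ for $\sigma\in G$. The seminorm $|\cdot|$ vanishes on the image of the map $\iota:\mathcal A_1\to\mathcal A_2$ given by $(\iota E)_{ij}=E_i+E_j$.

\begin{lemma}\label{lem:cover}
For each $r>0$ there is a set $\mathcal R\subset\mathcal A_2$ with $\ll_r\ff^{1/2}N^\epsilon$ elements such that every $D\in\mathcal A_2$ satisfies $|D-R-\dv\gamma|\leq r$ for some $R\in\mathcal R$ and $\gamma\in F_2^\times$.
\end{lemma}

\begin{proof}
We first describe the elements $\gamma\in F_2^\times$ with $\gamma^a=1$ for all $a\in\XX$. For these, $b_i=\gamma_{ij}\gamma_{ik}/\gamma_{jk}$ is independent of $j$ and $k$. Put $c_1=\sqrt{b_1}$ and $c_j=\gamma_{1j}/c_1$ for $j\geq2$. Then $\gamma_{ij}=c_ic_j$, and this property determines the vector $(c_i)$ up to sign. So there is a character $\psi_\gamma:\operatorname{Gal}(\bar K/K)\to\{\pm1\}$ with $\sigma(c_i)=\psi_\gamma(\sigma)c_{\sigma i}$. It is multiplicative in $\gamma$. If it is trivial, then $c=(c_i)\in F_1^\times$ and $\dv\gamma=\iota\dv c$. If $\dv\gamma$ agrees at the finite places with an element of $\iota\mathcal A_1$, then $b_1$ has even order at every prime of $L$, and thus $\psi_\gamma$ is unramified at the finite places outside $S$. There are $\ll2^{|S|}$ such characters.

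Now let $\mathcal R\subset\mathcal A_2$ be any set with $|R-R'-\dv\gamma|>r$ for all distinct $R,R'\in\mathcal R$ and all $\gamma$. It suffices to bound its cardinality, since a maximal such set has the required property. Choose $\mathcal E\subset\mathcal A_1$ with $\gg\mathcal V_1$ elements whose classes are at mutual distance at least $r_0$. Cover $\Pic_2$ by $\ll_\tau\mathcal V_2$ sets of diameter less than $\tau$. Here $\tau$ is a constant with $4\tau\leq r$ and $6\tau<r_0$, so small that every $x\in L^\times$ with $h(x)\leq2\tau$ is a root of unity.

We count the pairs $(R,E)\in\mathcal R\times\mathcal E$ for which the class of $R+\iota E$ lies in a given set of the covering. Any two of them have the same $R$, because $4\tau\leq r$. Fix one pair $(R,E_0)$. For each of the pairs $(R,E)$ choose $\gamma_E$ with
$$\|\iota(E-E_0)-\dv\gamma_E\|\leq\tau .$$
All $\gamma_E^a$ with $a\in\XX$ are roots of unity, so the tuple $(\gamma_E^a)_{a\in\XX}$ takes $O(1)$ values. Consider the $E$ giving one of these values, and fix $E_1$ among them. The first paragraph applies to $\gamma_E/\gamma_{E_1}$, whose divisor agrees with $\iota(E-E_1)$ at the finite places. If $E$ and $E'$ give the same character, then $\|\iota(E-E'-\dv c)\|\leq2\tau$ for some $c\in F_1^\times$. From $2D_i=(\iota D)_{ij}+(\iota D)_{ik}-(\iota D)_{jk}$ we get $\|E-E'-\dv c\|\leq3\tau$, and hence $E=E'$.

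So there are $\ll2^{|S|}$ pairs for each set of the covering. We conclude that $|\mathcal R|\,\mathcal V_1\ll_r2^{|S|}\mathcal V_2$, and Lemma \ref{lem:vol} completes the proof.
\end{proof}

\begin{proposition}\label{prop:colour}
Let $\theta\in F_2^\times$ be an $S$-unit and let $\tau>0$. One can colour $\RR$ with $\ll_\tau\ff^{1/2}N^\epsilon$ colours, and choose elements $\gamma_\lambda\in F_2^\times$ for $\lambda\in\RR$, with the following property. If $\lambda,\lambda'$ have the same colour and $a\in\XX$, then $u=(\gamma_\lambda/\gamma_{\lambda'})^a$ satisfies
\begin{itemize}
\item[(i)] $\|\dv u-(\lambda-\lambda')\dv\theta^a\|\leq\tau(1+\log N)$, and
\item[(ii)] $|\ord_\pp u-(\lambda-\lambda')\ord_\pp\theta^a|\leq\tau$ for every prime $\pp$ of $L$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $\lambda\dv\theta=D_\lambda+\Phi_\lambda$ with $D_\lambda\in\mathcal A_2$, as follows. On each factor of $F_2$, the family $\Phi_\lambda$ has at a prime $\qq$ the order $\{\lambda\ord_\qq\theta\}\in[0,1)$, and at the infinite places it has the constant value which makes its degree zero. Fix $r$ with $0<2r<\min(\tau,r_0)$. Lemma \ref{lem:cover} gives $R_\lambda\in\mathcal R$ and $\gamma_\lambda$ with $|D_\lambda-R_\lambda-\dv\gamma_\lambda|\leq r$.

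Fix an integer $m\geq8\,n!/\tau$. The colour of $\lambda$ consists of $R_\lambda$ and of the integers $\lfloor m\{\lambda\ord_\qq\theta\}\rfloor$, where $\qq$ runs over the primes of $F_2$ above $S$. There are at most $|\mathcal R|m^{n^2|S|}$ colours, which is as claimed after renaming $\epsilon$.

Let $\lambda,\lambda'$ have the same colour. The divisor $a\cdot(D_\lambda-D_{\lambda'})-\dv u$ has norm at most $2r<r_0$ and integral order at each prime of $L$. Hence it vanishes at the finite places. The divisor $a\cdot(\Phi_\lambda-\Phi_{\lambda'})$ has norm at most $8(\log N)/m$, and its order at each prime of $L$ is at most $4\,n!/m$ in absolute value. Adding the two divisors gives (i) and (ii).
\end{proof}

\section{Unit equations}\label{sec:unit}

We now prove Theorem \ref{thm2}. The next lemma takes the place of the theory of logarithmic forms. It treats several numbers $z_j$ and several places at once. We write $z^x=\prod z_j^{x_j}$ for $x\in\ZZ^k$.

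\begin{lemma}\label{lem:det}
Let $k\geq1$ and $0<\eta\leq1$. There are effective constants $y_0\geq1$ and $c_0>0$, depending only on $k$ and $\eta$, with the following property. Let $u,z_1,\dots,z_k\in L^\times$, let $\lambda\in[-1,1]^k$ and let $T\geq1$ be an integer. Let $\Sigma$ be a finite set of places of $L$ with numbers $\ell_w>0$, where $\ell_w\geq\log2$ if $w$ is infinite. Put $\ell=\sum_{w\in\Sigma}m_w\ell_w$. Suppose that for all $j$ and all $w\in\Sigma$
$$|u-1|_w\leq e^{-\ell_w},\qquad|z_j-1|_w\leq e^{-T\ell_w},\qquad\eta\|\dv z_j\|\leq T\ell,$$
and that $E=\dv u-\sum\lambda_j\dv z_j$ satisfies $\|E\|+1\leq c_0\ell$. Then $u^y=z^x$ for some $x\in\ZZ^k$ and some integer $y$ with $1\leq y\leq y_0$.
\end{lemma}

\begin{proof}
In this proof the implied constants depend only on $k$. Put $b=\lceil4k/\eta\rceil$, $y_0=b^k$ and $B=4Tb^k$. Dirichlet's theorem gives $1\leq y'\leq y_0$ and $x'\in\ZZ^k$ with $|y'\lambda_j-x_j'|\leq1/b$ for all $j$. We write $\alpha(y,x)=u^yz^{-x}$. We assume that $\alpha'=\alpha(y',x')$ is not $1$ and derive a contradiction.

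Divide $[0,1)^k$ into $b^k$ cubes of side $1/b$. There is a set $Y$ of $3T$ integers in $[0,3Tb^k)$ for which the fractional parts $\{y\lambda\}$ all lie in one cube. Let $\xi$ be a corner of that cube. Let $\mathcal Y$ consist of the pairs $(y,\lfloor y\lambda\rfloor)$ with $y\in Y$, and of their translates by $(y',x')$. Each $(y,x)\in\mathcal Y$ satisfies
\begin{equation}\label{eq:slab}
0\leq y\leq B,\qquad|x_j|\leq2B,\qquad|y\lambda_j-x_j-\xi_j|\leq2/b .
\end{equation}

Consider the $3T$ functions on $\mathcal Y$
$$A_r=\binom yr\quad(0\leq r<2T),\qquad C_s=\binom ys\alpha(y,x)\quad(0\leq s<T).$$
We claim that they are linearly independent over $L$. A relation has the form $U(y)+V(y)\alpha(y,x)=0$, with polynomials of degrees less than $2T$ and $T$ respectively. Comparing a pair with its translate, we get
$$U(y+y')V(y)=\alpha'\,U(y)V(y+y')\qquad(y\in Y).$$
Both sides have degree less than $|Y|$, so this is an identity of polynomials. As $\alpha'\neq1$, the leading coefficients show that $U=0$ or $V=0$. The other polynomial then vanishes on $Y$ and is zero as well. This proves the claim. We may therefore choose $3T$ points of $\mathcal Y$ at which the values of our functions form a non-zero determinant $\Theta\in L$.

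Put $\mu_w=\max_{\mathcal Y}\log|\alpha(y,x)|_w$. Let $\varepsilon_w$ be $1$ for infinite and $0$ for finite $w$, and put $\ell_w=0$ for $w\notin\Sigma$. We show that
\begin{equation}\label{eq:local}
\log|\Theta|_w\leq T\mu_w-T^2\ell_w+\varepsilon_wO(TB).
\end{equation}
For $w\notin\Sigma$ this follows on expanding $\Theta$, since the binomial coefficients are integers at most $2^B$. For $w\in\Sigma$ we use the identity
$$C_s-u^s\sum_{s\leq r<2T}\binom rs(u-1)^{r-s}A_r=\binom ysu^y(z^{-x}-1)+u^s\sum_{r\geq2T}\binom yr\binom rs(u-1)^{r-s},$$
which follows from the binomial theorem. Replacing each column $C_s$ by the left hand side does not change $\Theta$. On the right we have $r-s>T$, so the absolute value at $w$ is at most $\exp(-T\ell_w+\varepsilon_wO(B))$. Since $\mu_w\geq-\varepsilon_wO(B)$ for $w\in\Sigma$, we obtain (\ref{eq:local}).

Next we have
$$\dv\alpha(y,x)=\sum\xi_j\dv z_j+yE+\sum(y\lambda_j-x_j-\xi_j)\dv z_j .$$
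The first sum has degree zero and is independent of $(y,x)$. Hence (\ref{eq:slab}) gives
$$\sum m_w\mu_w\leq B\|E\|+\frac2b\sum\|\dv z_j\|\leq B\|E\|+\frac{T\ell}2 .$$
We multiply (\ref{eq:local}) by $m_w$, sum over all places and apply the product formula. This yields $\ell/2\leq4b^k(\|E\|+O(1))$, which is impossible if $c_0$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $H=h(Z)$, $\delta=\epsilon/8$ and $W=\log N+W_0$. The constant $W_0\geq1$ will be fixed in Step 3, and the implied constants of Step 2 do not depend on it. We may assume that $H/W$ exceeds any given constant, since otherwise the theorem holds.

\medskip\noindent\emph{Step 1: an $S$-unit of $F_2$.} We define
$$\theta_{ij}=\prod_{k,l}\Bigl(\frac{(ij)(kl)}{(ik)(jl)}\Bigr)^2,$$
where $(k,l)$ runs over the ordered pairs of distinct indices outside $\{i,j\}$. This is a product of cross ratios which is symmetric in $i$ and $j$ and $G$-equivariant. So $\theta$ is an $S$-unit of $F_2$. Collecting exponents gives $\theta_{ij}=(ij)^{\nu}t\,t_it_j$, with
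$$\nu=2(n-1)(n-2),\qquad t=\prod_{k<l}(kl)^4,\qquad t_i=\prod_{k\neq i}(ik)^{-2(n-1)} .$$
Thus the numbers $\theta^a$, $a\in\XX$, are the $\nu$-th powers of the cross ratios.

\medskip\noindent\emph{Step 2: the choice of places.} We shall find $k\ll1$ vectors $a_1,\dots,a_k$, each a sum of $O(1)$ elements of $\XX$, and data $\Sigma,\ell_w,T$ as in Lemma \ref{lem:det}, such that the numbers $z_j=\theta^{a_j}$ have the following properties.
\begin{itemize}
\item[(a)] $|z_j-1|_w\leq e^{-T\ell_w}$ for $w\in\Sigma$. Moreover $\ell\gg W$ and $T\ell\gg H$.
\item[(b)] $h(z^x)\gg H$ for all non-zero $x\in\ZZ^k$.
\item[(c)] Consider the numbers $u=\prod_j\beta_j^{a_j}$, with $\beta_j\in F_2^\times$, which are units at the finite places of $\Sigma$ and satisfy $|\log|u|_w|\leq W$ at its infinite places. They can be divided into $\ll(PWe^{2\delta W})^k$ classes so that any $u,u'$ in the same class satisfy $|u/u'-1|_w\leq e^{-\ell_w}$ for all $w\in\Sigma$.
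\end{itemize}
Choose a cross ratio $\zeta$ with $h(1-\zeta)=H$, and $a\in\XX$ with $\theta^a=\zeta^\nu$. Then $h(\zeta)\geq H-\log2$ and
$$H=\sum m_w\max\bigl(0,-\log|1-\zeta|_w\bigr).$$
Only the infinite places and the primes above $S$ contribute. Call a prime $\pp$ of $L$ small if $N\pp\leq e^{\delta W}$, and large otherwise. The infinite places, the small primes or the large primes contribute at least $H/3$.

\smallskip\emph{The infinite places.} In this case $|1-\zeta|_w\leq e^{-H/3}$ for some infinite $w$. Take $k=1$, $a_1=a$, $\Sigma=\{w\}$, $\ell_w=\delta W$ and $T=\lfloor H/(4\delta W)\rfloor$. Then (a) and (b) hold. For (c) we divide the range of $(\log|u|_w,\arg u)$ into squares of side $e^{-\delta W}/4$.

\smallskip\emph{The small primes.} Take $k=1$, $a_1=a$ and $T=\lfloor H/(6W)\rfloor$. Let $\qq_0$ be the product of $\pp^{\lfloor\ord_\pp(1-\zeta)/T\rfloor}$ over the small primes with $\ord_\pp(1-\zeta)>0$. The sum of $\log N\pp$ over the primes above $S$ is at most $[L:\QQ]W$. Hence
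$$\log N\qq_0\geq[L:\QQ]\Bigl(\frac H{3T}-W\Bigr)\geq W .$$
As all prime factors of $\qq_0$ are small, it has a divisor $\qq$ with $\delta W\leq\log N\qq\leq2\delta W$. Let $\Sigma$ be the support of $\qq$, and let $e^{-\ell_w}$ be the absolute value of a local generator of $\qq$ at $w$. Then $\ell=\log N\qq/[L:\QQ]$ and $\zeta\equiv1\bmod\qq^T$. So (a) and (b) hold, and for (c) we use the residue classes modulo $\qq$.

\smallskip\emph{The large primes.} There are $O(1)$ large primes above $S$. So for one of them, say $\pp$, the integer $T_0=\ord_\pp(1-\zeta)$ satisfies $T_0\log N\pp\gg H$. Take $\Sigma=\{\pp\}$ and $T=\lceil T_0/n\rceil$, and let $e^{-\ell_\pp}$ be the absolute value of a uniformizer. Then $\ell=\log N\pp/[L:\QQ]\gg W$ and $T\ell\gg H$.

Let $\Gamma$ be the group of $z\in L^\times$ with $z\equiv1\bmod\pp^T$. It contains $\zeta$ and is stable under the decomposition group of $\pp$. Every $z\neq1$ in $\Gamma$ has $h(z)\geq T\ell-\log2\gg H$. In particular $\Gamma$ is torsion free. Thus (a) and (b) hold as soon as the $z_j$ are multiplicatively independent elements of $\Gamma$. Let $I\subseteq G$ be the inertia group of $\pp$, and let $v$ be the place of $K$ below $\pp$.

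Suppose first that some $\sigma\in I$ acts non-trivially on $L_0$. Renumber $Z$ so that $\zeta=[1,2;3,4]$, and choose a coordinate over $L$ with $e_1=0$ and $e_3=\infty$. Then $[1,i;3,j]=1-e_i/e_j$, and $\ord_\pp(e_2/e_4)=T_0$. The numbers $\ord_\pp e_i$ with $i\neq1,3$ therefore have a gap of length at least $T$. The cross ratios $1-e_i/e_j$ with $e_i$ above and $e_j$ below this gap lie in $\Gamma$. They generate $L_0$, since they determine all quotients of the $e_i$ with $i\neq1,3$. Hence one of them, say $\zeta'$, is moved by $\sigma$. Write $\zeta'^{\,\nu}=\theta^{a'}$ with $a'\in\XX$, and take $k=1$ and $a_1=\sigma a'-a'$. Then $z_1=(\sigma\zeta'/\zeta')^\nu$ is a non-trivial element of $\Gamma$. The numbers in (c) have the form $\sigma(x)/x$ with $x\in L^\times$. Now $x^{|I|}$ is the product of an element of $K^\times$ and a unit at $\pp$. So the residue of $\sigma(x)/x$ is an $|I|$-th root of unity, and (c) holds with at most $|I|$ classes.

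Suppose next that $I$ acts trivially on $L_0$. Then $N_v\leq P$. Let $\varphi$ be a Frobenius element at $\pp$, and let $f$ be the residue degree of $\pp$ over $v$. The vector $a'=\sum_{\sigma\in I}\sigma a$ satisfies $\varphi^fa'=a'$, and $\theta^{a'}=\zeta^{\nu|I|}$ is a non-trivial element of $\Gamma$. For $e\mid f$ let $\phi_e$ be the $e$-th cyclotomic polynomial, and put $\Psi_e=(X^f-1)/\phi_e$. The $\Psi_e$ generate the unit ideal of $\QQ[X]$. Hence there is an $e$ such that $a_1=\Psi_e(\varphi)a'$ satisfies $\theta^{a_1}\neq1$. We take
$$k=\deg\phi_e,\qquad a_j=\varphi^{j-1}a_1\quad(1\leq j\leq k).$$
The $z_j$ lie in $\Gamma$. The annihilator of $z_1$ in the $\QQ[\varphi]$-module $\Gamma\otimes\QQ$ is generated by the irreducible polynomial $\phi_e$, so the $z_j$ are multiplicatively independent. Since $\phi_e(\varphi)a_j=0$ for all $j$, each number $u$ in (c) is killed by $\phi_e(\varphi)$. Its residue modulo $\pp$ therefore has order dividing $\phi_e(N_v)$. So there are at most $\phi_e(N_v)\leq(P+1)^k$ residues, and (c) holds. This completes Step 2.

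\medskip\noindent\emph{Step 3: the box principle.} We have $\|\dv z_j\|\ll H$. Together with (b) this implies
\begin{equation}\label{eq:norm}
\Bigl\|\sum\mu_j\dv z_j\Bigr\|\geq c_1H\max|\mu_j|\qquad(\mu\in\RR^k)
\end{equation}
with a constant $c_1>0$. Indeed, let $\max|\mu_j|=1$ and let $b$ be a large constant integer. There are $1\leq y\leq b^k$ and $x\in\ZZ^k$ with $|y\mu_j-x_j|\leq1/b$. Then $x\neq0$ and $y\|\sum\mu_j\dv z_j\|\geq2h(z^x)-O(H/b)\gg H$.

By (a) there is a constant $0<\eta\leq1$ with $\eta\|\dv z_j\|\leq T\ell$. Let $y_0$ and $c_0$ be the corresponding constants of Lemma \ref{lem:det}. We apply Proposition \ref{prop:colour} to $\theta$, with $\epsilon/2$ in place of $\epsilon$ and with a sufficiently small constant $\tau$, and we take $W_0$ sufficiently large. For $\lambda\in\RR^k$ put $u_\lambda=\prod_j\gamma_{\lambda_j}^{a_j}$, and colour $\lambda$ by the colours of its coordinates. If $\lambda,\lambda'\in[0,1]^k$ have the same colour, then part (i) of the proposition shows that
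$$E=\dv(u_\lambda/u_{\lambda'})-\sum(\lambda_j-\lambda'_j)\dv z_j$$
satisfies $\|E\|\ll\tau W$. As $\ell\gg W$, our choice of $\tau$ and $W_0$ ensures that
\begin{equation}\label{eq:E}
\|E\|+1\leq\min(c_0\ell,W).
\end{equation}
It also ensures that $u_\lambda/u_{\lambda'}$ is one of the numbers considered in (c). At an infinite place of $\Sigma$ this follows from (a) and the bound for $\|E\|$. At a finite place of $\Sigma$ the $z_j$ are units, so by part (ii) the order of $u_\lambda/u_{\lambda'}$ is an integer of size $O(\tau)$, which is zero.

Consider the grid of points in $[0,1/(2y_0)]^k$ whose coordinates are multiples of $2W/(c_1H)$. It has $\gg(H/W)^k$ points. In each colour that occurs fix a grid point $\lambda^0$, and assign to each grid point $\lambda$ of that colour the class of $u_\lambda/u_{\lambda^0}$ from (c). We claim that the colour and the class determine $\lambda$.

Suppose that $\lambda$ and $\lambda'$ have the same colour and class. Put $\mu=\lambda-\lambda'$ and $u=u_\lambda/u_{\lambda'}$. By (a), (c) and (\ref{eq:E}), Lemma \ref{lem:det} applies to $u$ and $\mu$. It gives $u^y=z^x$ with $1\leq y\leq y_0$, so that $yE=\sum(x_j-y\mu_j)\dv z_j$. Since $|y\mu_j|\leq1/2$, we have $|x_j-y\mu_j|\geq y|\mu_j|$. Then (\ref{eq:norm}) and (\ref{eq:E}) give $\max|\mu_j|\leq W/(c_1H)$. Hence $\lambda=\lambda'$, as claimed.

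Counting colours and classes, we obtain
$$(H/W)^k\ll\bigl(\ff^{1/2}N^{\epsilon/2}\bigr)^k\bigl(PWe^{2\delta W}\bigr)^k .$$
As $W^2e^{2\delta W}\ll N^{\epsilon/2}$, it follows that $H\ll P\ff^{1/2}N^\epsilon$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $Z$ be the branch locus of $C$, and let $S$ be as in Proposition \ref{prop:cond}. By (K1) the set $S$ is admissible, and $N_S\ll N_C$. Theorem \ref{thm2} and Proposition \ref{prop:cond} give $h(Z)\ll N_C^{g-1/2+\epsilon}$. The two estimates now follow from Proposition \ref{prop:disc} and from (K1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Every curve of genus two is hyperelliptic, so (i) follows from (K3) and Theorem \ref{thm1}. In (ii), the places of odd residue characteristic contribute at most $\log\Delta_X$ to $\log D_X$, by (K3). Let $K'$ be a finite extension of $K$ over which $X$ is semi-stable. If $X$ is already semi-stable at $v$, then the places of $K'$ above $v$ contribute $[K':K]\delta_v\log N_v$ to $\log D_{X_{K'}}$. Applying (K2) over $K'$ we get
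$$\sum_{v\mid2}\delta_v\log N_v\leq12[K:\QQ]\bigl(h_F(J)+c(g)\bigr).$$
Theorem \ref{thm1} bounds both contributions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
By the Hurwitz formula the cover has degree at most $2g+1$ and has $n\leq2g+2$ branch points. In view of (K1) and (K2) it suffices to bound $h(Z)$, and we may assume $n\geq4$. The admissible set in (K1) satisfies $N_S\ll M_X$. At the places of residue characteristic larger than $n$, the conductor exponent of $\rho$ is at most its dimension. Therefore $\ff(Z)\ll N_S^{n(n-3)/2}$. Since $P\leq N_S$, Theorem \ref{thm2} gives $h(Z)\ll M_X^{1+n(n-3)/4+\epsilon}$. Finally, $1+n(n-3)/4\leq g^2+(g+1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $C$, $Z$ and $S$ be as in the proof of Theorem \ref{thm1}. The field $L$ has bounded degree and is unramified over $K$ outside $S$, so $\log D_L\ll\log N_S$. For every cross ratio $\xi$, both $\xi$ and $1-\xi$ are units outside $S$. Hence $(abc)^*$ gives $h(Z)\ll\log N_S\ll\log(2N_C)$. Proposition \ref{prop:disc} then yields $(\Delta)$, and (K3) yields $(D)$ in genus two.
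\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{Bo} E. Bombieri, \emph{Effective Diophantine approximation on $\mathbb G_m$}, Ann. Scuola Norm. Sup. Pisa 20 (1993), 61--89.
\bibitem{BC} E. Bombieri and P. B. Cohen, \emph{Effective Diophantine approximation on $\mathbb G_m$, II}, Ann. Scuola Norm. Sup. Pisa 24 (1997), 205--225.
\bibitem{EG} J.-H. Evertse and K. Gy\H ory, \emph{Discriminant equations in Diophantine number theory}, Cambridge University Press, 2017.
\bibitem{Gy} K. Gy\H ory, \emph{Discriminant form and index form equations}, in: Algebraic number theory and Diophantine analysis, de Gruyter, 2000, 191--214.
\bibitem{JR} R. de Jong and G. R\'emond, \emph{Conjecture de Shafarevitch effective pour les rev\^etements cycliques}, Algebra Number Theory 5 (2011), 1133--1143.
\bibitem{vK} R. von K\"anel, \emph{On Szpiro's discriminant conjecture}, Int. Math. Res. Not. (2014), 4457--4491. The numbering is that of the arXiv version.
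\bibitem{La} M. Laurent, \emph{Linear forms in two logarithms and interpolation determinants}, Acta Arith. 66 (1994), 181--199.
\bibitem{Li} Q. Liu, \emph{Conducteur et discriminant minimal de courbes de genre 2}, Compositio Math. 94 (1994), 51--79.
\bibitem{MP} M. R. Murty and H. Pasten, \emph{Modular forms and effective Diophantine approximation}, J. Number Theory 133 (2013), 3739--3754.
\bibitem{OS} A. Obus and P. Srinivasan, \emph{Conductor-discriminant inequality for hyperelliptic curves in odd residue characteristic}, Int. Math. Res. Not. (2024).
\bibitem{Pa1} H. Pasten, \emph{Power-saving bounds for Thue--Mahler and Mordell equations}, arXiv:2608.23559.
\bibitem{Pa2} H. Pasten, \emph{Improved bounds for Szpiro's conjecture}, arXiv:2609.17390.
\bibitem{Pa3} H. Pasten, \emph{A bound related to the $abc$ conjecture}, arXiv:2612.02284.
\bibitem{Sa} T. Saito, \emph{Conductor, discriminant, and the Noether formula of arithmetic surfaces}, Duke Math. J. 57 (1988), 151--173.
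\bibitem{St} H. M. Stark, \emph{Some effective cases of the Brauer--Siegel theorem}, Invent. Math. 23 (1974), 135--152.
\bibitem{Ste} C. L. Stewart, \emph{On divisors of Lucas and Lehmer numbers}, Acta Math. 211 (2013), 291--314.
\bibitem{Wi} R. Wilms, \emph{New explicit formulas for Faltings' delta-invariant}, Invent. Math. 209 (2017), 481--539.
\bibitem{Zh} R. Zhang, \emph{A subexponential upper bound for $\log c$ in the $abc$ conjecture}, preprint (2026), as cited in \cite{Pa3}.
\bibitem{An} \emph{On effective integral points in abelian varieties minus several ample divisors}, arXiv:2612.40668.
\end{thebibliography}
}

\end{document}
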